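\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\title{Sharp limit theory for the empirical extremogram of random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

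\begin{document}
\maketitle

\begin{abstract}
The empirical extremogram estimates extremal dependence in a regularly varying random field. It is computed from $n^d$ grid observations and a threshold with exceedance probability about $m_n^{-d}$.
We prove a central limit theorem that covers the whole range $m_n\to\infty$, $m_n=o(n)$, and contains the theorem of Buhl and Kl\"uppelberg.
We show that $m_n=O(\sqrt n)$ is the exact range of validity of their mixing conditions, and we find the optimal polynomial mixing rate for every choice $m_n=\lfloor n^\beta\rfloor$.
For max-stable fields, and any given threshold sequence, we prove that the central limit theorem holds if and only if the tail dependence coefficients are summable.
Max-moving average and Brown--Resnick processes serve as examples.
\end{abstract}

\noindent{\em AMS 2010 Subject Classifications:} primary: 60F05, 60G70, 62G32; secondary: 60G60, 62M30.

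\smallskip
\noindent{\em Keywords:} empirical extremogram, max-stable process, Poincar\'e inequality, random field, spatial CLT, spatial mixing.

\section{Introduction}

The extremogram of Davis and Mikosch \cite{DM} describes how an extreme value at one site affects the chance of an extreme value at another. For a field observed on $\{1,\dots,n\}^d$, it is estimated by counting exceedances of a threshold with tail probability about $m_n^{-d}$. The expected number of exceedances is of order $(n/m_n)^d$, so the natural range for a CLT is $m_n\to\infty$, $m_n=o(n)$. For time series, CLTs under mixing conditions are given in \cite{DM} and in Drees and Rootz\'en \cite{DR}.

For random fields, the results known to us cover only part of this range. Cho, Davis and Ghosh \cite{Cho} need $m_n^{2(d+1)}/n\to0$. Buhl and Kl\"uppelberg \cite{BK} reduce this to $m_n^2r_n^2/n\to0$, where $r_n\to\infty$ is a distance beyond which dependence is negligible; see \cite{BK2} for other observation schemes. Damek et al.\ \cite{Damek} treat $d=2$ under a stretched exponential mixing rate and require, in our notation, $m_n^2/n\to0$ and $nr_n/m_n^3\to0$. Their conditions are also used by Niu et al.\ \cite{Niu}. In all these papers $m_n=o(\sqrt n)$, so the number of exceedances has to be much larger than the square root of the sample size.

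In this paper we prove a CLT that puts no restriction on the growth of $m_n$ and whose hypotheses follow from those of \cite{BK}. Like \cite{Cho,BK}, we start from Bolthausen's version \cite{Bolt} of Stein's method. The restriction in \cite{BK} comes from a second moment bound for the empirical variance. We replace that bound by an $L^1$ law of large numbers, which needs mixing of pairs of sites only at distances of order $n$.

One would hope that the growth condition could simply be deleted from the theorem of \cite{BK}. We show that this is false: the remaining conditions imply the CLT for all fields if and only if $m_n=O(\sqrt n)$. The whole range is recovered when one of their mixing coefficients is taken over two sites instead of one. For $m_n=\lfloor n^\beta\rfloor$ we also determine the critical polynomial mixing exponent, which is $d\min\{2,(1+\beta)/(2\beta)\}$.

For max-stable fields we give a complete characterisation in terms of the tail dependence coefficients $\chi(h)$. The closest earlier work is by Oesting and Rapp \cite{OR}. For $d=1$ and exceedances of a single level, they prove the CLT for all thresholds when $\sum_h\chi(h)<\infty$. They also show that otherwise the normalised variance of the denominator of the estimator diverges. We extend their sufficiency result, by a different method, to all dimensions and to general Borel sets. We then prove the converse for the ratio estimator itself. This does not follow from divergence of a variance, since the divergence may be caused by rare events or may cancel in the ratio.

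Sections~2 and~3 introduce the fields, the estimator and the conditions of \cite{BK}. Section~4 contains the results and two examples. The general CLT is proved in Section~5 and the max-stable characterisation in Section~6. Section~7 constructs the counterexamples. The appendix provides a linear approximation for functionals of Poisson maxima.

\section{Regularly varying random fields}

Let $X=\{X(s):s\in\Z^d\}$ be a strictly stationary real-valued field, and let $\|\cdot\|$ be a norm on $\R^d$. We write $e$ for the first unit vector and $C$ for positive constants that may change from line to line.

\begin{definition}[Regular variation and extremogram]
The field $X$ is \emph{regularly varying} if there are $a_n\to\infty$ with $n^d\P(|X(0)|>a_n)\to1$ such that, for every finite $\mathcal I\subset\Z^d$, the measures $n^d\P((X(s)/a_n)_{s\in\mathcal I}\in\cdot)$ converge vaguely to a non-null Radon measure $\mu_{\mathcal I}$ on $\overline\R^{|\mathcal I|}\setminus\{0\}$. Put $\mu=\mu_{\{0\}}$. The \emph{extremogram} is
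\[
\rho_{AB}(h)=\lim_{n\to\infty}\P\big(X(h)\in a_nB\mid X(0)\in a_nA\big),\qquad h\in\Z^d .
\]
Here and below, $A$ and $B$ are Borel sets bounded away from $0$, with $\mu(\partial A)=\mu(\partial B)=0$ and $\mu(A)>0$.
\end{definition}

Stationary max-stable fields with standard Fr\'echet margins form an important subclass. Such a field is distributed as the pointwise supremum of the atoms of a Poisson process on $[0,\infty)^{\Z^d}\setminus\{0\}$; see de Haan \cite{dH} and Resnick \cite[Chapter~5]{Res}. The intensity $\Lambda$, called the exponent measure, is $\sigma$-finite and shift invariant, and for $x>0$
\[
\Lambda(xE)=x^{-1}\Lambda(E),\qquad \Lambda(f(0)>x)=1/x .
\]
The field is regularly varying with $a_n=n^d$, and the $\mu_{\mathcal I}$ are the marginals of $\Lambda$. Its \emph{tail dependence coefficients} are
\[
\chi(h)=\Lambda(f(0)>1,\,f(h)>1).
\]
Thus $\chi=\rho_{AA}$ for $A=(1,\infty)$, and $2-\chi(h)$ is the extremal coefficient.

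\section{The empirical extremogram and mixing conditions}

Put $\cS_n=\{1,\dots,n\}^d$ and $\cS_n(h)=\{s\in\cS_n:s+h\in\cS_n\}$. We call an integer sequence $m=m_n$ \emph{admissible} if $m_n\to\infty$ and $m_n/n\to0$, and we abbreviate
\[
N=n^d,\qquad M=m_n^d,\qquad \kappa=N/M .
\]

\begin{definition}[Empirical and pre-asymptotic extremogram]
With the convention $0/0=0$, set
\begin{align*}
\wh\rho_{AB,m}(h)&=\frac{|\cS_n(h)|^{-1}\sum_{s\in\cS_n(h)}\one\{X(s)\in a_mA,\ X(s+h)\in a_mB\}}{N^{-1}\sum_{s\in\cS_n}\one\{X(s)\in a_mA\}},\\
\rho_{AB,m}(h)&=\P\big(X(h)\in a_mB\mid X(0)\in a_mA\big).
\end{align*}
\end{definition}

Fix lags $\cH=\{h_1,\dots,h_p\}\subset\Z^d$ of norm at most $\gamma$, and put $h_{p+1}=0$. Consider the events
\[
E_i(s)=\{X(s)\in a_mA,\ X(s+h_i)\in a_mB\}\quad(i\le p),\qquad E_{p+1}(s)=\{X(s)\in a_mA\}.
\]
By regular variation the limits $c_{ij}(h)=\lim_n M\,\P(E_i(0)\cap E_j(h))$ exist. Define
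\[
\Sigma_{ij}=\sum_{h\in\Z^d}c_{ij}(h),\qquad G=\big[I_p,\,-(\rho_{AB}(h_i))_{i\le p}\big],\qquad \Pi=\mu(A)^{-2}G\Sigma G^\top .
\]
This is the matrix $\Pi$ of \cite{BK}. We say that \emph{the CLT holds} if $\Sigma$ is finite and
\begin{equation}\label{clt}
\Big(\frac n{m_n}\Big)^{d/2}\big(\wh\rho_{AB,m}(h)-\rho_{AB,m}(h)\big)_{h\in\cH}\std\cN(0,\Pi),\qquad n\to\infty .
\end{equation}

Let $S_n\in\R^{p+1}$ have the components $\kappa^{-1/2}\sum_{s\in\cS_n(h_i)}(\one_{E_i(s)}-\P(E_i(s)))$. With $\wh\mu_i=M|\cS_n(h_i)|^{-1}\sum_{s\in\cS_n(h_i)}\one_{E_i(s)}$ we have, whenever $\wh\mu_{p+1}>0$,
\[
\wh\rho_{AB,m}(h_i)-\rho_{AB,m}(h_i)=\frac{(\wh\mu_i-\E\wh\mu_i)-\rho_{AB,m}(h_i)(\wh\mu_{p+1}-\E\wh\mu_{p+1})}{\wh\mu_{p+1}} .
\]
If $(S_n)$ is tight, then $\wh\mu_{p+1}\to\mu(A)$ in probability, and the left side of \eqref{clt} equals
\begin{equation}\label{delta}
\mu(A)^{-1}GS_n+o_P(1).
\end{equation}
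In particular, the CLT follows from $S_n\std\cN(0,\Sigma)$.

\begin{definition}[$\alpha$-mixing coefficients]
Let $Y(s)=(X(t):\|t-s\|\le\gamma)$. For $k,\ell\in\mathbb N\cup\{\infty\}$ and $r\ge0$, let $\alpha_{k,\ell}(r)$ be the supremum of $|\P(F_1\cap F_2)-\P(F_1)\P(F_2)|$ over $F_i\in\sigma(Y(s):s\in\Gamma_i)$. Here $\Gamma_1,\Gamma_2\subset\Z^d$ range over all sets at distance at least $r$ with $|\Gamma_1|\le k$ and $|\Gamma_2|\le\ell$.
\end{definition}

These are the coefficients (4.2) of \cite{BK}, which are the ones used in the proofs there. From now on $(r_n)$ denotes a sequence with $r_n\to\infty$ and $r_n/m_n\to0$. Theorem~4.2 of \cite{BK} states the CLT under the following conditions.
\begin{itemize}
\item[(M1)] $\alpha_{k,\ell}(r)\to0$ as $r\to\infty$, for all finite $k,\ell$.
\item[(M2)] $m_n^2r_n^2/n\to0$.
\item[(M3)] For all $\epsilon>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\,m_n^d\sum_{K<\|h\|\le r_n}\P\big(\|Y(0)\|_\infty>\epsilon a_m,\ \|Y(h)\|_\infty>\epsilon a_m\big)=0.
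\]
\item[(M4)] (i) $m_n^d\sum_{\|h\|>r_n}\alpha_{1,1}(\|h\|)\to0$;\\
(ii) $\sum_h\alpha_{k,\ell}(\|h\|)<\infty$ for $k+\ell\le4$;\\
(iii) $(m_nn)^{d/2}\alpha_{1,n^d}(r_n)\to0$.
\end{itemize}

\section{CLT for the empirical extremogram}

Our first result is the CLT for general regularly varying fields.

\begin{theorem}\label{main}
Let $X$ be strictly stationary and regularly varying, and let $(m_n)$ be admissible. Suppose that for some $r_n\to\infty$ with $r_n/m_n\to0$ the following hold:
\begin{itemize}
\item[\rm(C1)] $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{K<\|h\|\le r_n}\rho_{AA,m}(h)=0$;
\item[\rm(C2)] $\displaystyle m_n^d\sum_{\|h\|\le\sqrt{n/m_n}}\alpha_{1,n^d}(r_n\vee\|h\|)\to0$;
\item[\rm(C3)] $\min\big\{m_n^{2d}\alpha_{2,2}(\delta n),\ m_n^d\alpha_{2,n^d}(\delta n)\big\}\to0$ for every $\delta>0$.
\end{itemize}
Then the CLT \eqref{clt} holds.
\end{theorem}

The proof is given in Section~5. The next theorem settles the role of (M2). Its part (a) shows that Theorem~\ref{main} contains the CLT of \cite{BK}, and that (M1) and (M4i) are not needed there.

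\begin{theorem}[Range of thresholds]\label{range}
Let $(m_n)$ be admissible.
\begin{enumerate}[\rm(a)]
\item If $m_n=O(\sqrt n)$, then {\rm(M3)}, {\rm(M4ii)} and {\rm(M4iii)} imply the CLT.
\item For any $(m_n)$, the CLT follows from {\rm(M3)} and $(m_nn)^{d/2}\alpha_{2,n^d}(r_n)\to0$.
\item Suppose that $m_n/\sqrt n$ is unbounded, and let $A=B=(1,\infty)$, $\cH=\{e\}$ and $\gamma=\|e\|$. There is a stationary regularly varying field that satisfies {\rm(M1)}, {\rm(M3)} and {\rm(M4)} for every $(r_n)$, and for which the left side of \eqref{clt} converges along a subsequence to the non-Gaussian mixture $\frac12\delta_0+\frac12\cN(0,4/27)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (M3) implies (C1), because $A$ is bounded away from $0$. The sum in (C2) has $O((n/m_n)^{d/2})$ terms, so (M4iii) implies (C2).

In (a), monotonicity and (M4ii) give $\alpha_{2,2}(r)=o(r^{-d})$. Hence $m_n^{2d}\alpha_{2,2}(\delta n)=o((m_n^2/n)^d)\to0$, which is (C3). In (b), the hypothesis implies (M4iii), and also $m_n^d\alpha_{2,n^d}(\delta n)\to0$, since $r_n\le\delta n$ eventually. Part (c) is proved in Section~7.
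\end{proof}

We next identify how fast the field has to mix. For $0<\beta<1$ put
\[
a(\beta)=d\,\min\Big\{2,\frac{1+\beta}{2\beta}\Big\}\in(d,2d].
\]

\begin{theorem}[Optimal mixing rate]\label{rate}
Let $(m_n)$ be admissible, and consider stationary regularly varying fields that satisfy {\rm(C1)} for every $r_n=o(m_n)$.
\begin{enumerate}[\rm(a)]
\item If $\alpha_{2,\infty}(r)=o(r^{-2d})$, then the CLT holds.
\item If $m_n=\lfloor n^\beta\rfloor$ and $\alpha_{2,\infty}(r)=o(r^{-a(\beta)})$, then the CLT holds.
\item For every $\beta\in(0,1)$ and $m_n=\lfloor n^\beta\rfloor$, there is such a field with $\alpha_{k,\infty}(r)\le Ck\,r^{-a(\beta)}$ for all $k,r\ge1$, for which the CLT fails with $A=B=(1,\infty)$ and $\cH=\{e\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a\in(d,2d]$ be the exponent in (a) or (b), and set $\omega(r)=\sup_{t\ge r}t^a\alpha_{2,\infty}(t)$, so that $\omega(r)\to0$. Condition (C3) holds since $a>d$.

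If $a=2d$, summing over all $h$ bounds the expression in (C2) by $C(m_n/r_n)^d\omega(r_n)$. If $a<2d$, then $(m_nn)^{d/2}\le Cm_n^a$, and the expression is at most $C(m_n/r_n)^a\omega(r_n)$. Both bounds tend to $0$ for
\[
r_n=m_n\max\big\{m_n^{-1/2},\ \omega(\sqrt{m_n})^{1/(4d)}\big\}.
\]
Part (c) is proved in Section~7.
\end{proof}

Conditions (C1)--(C3) are sharp in the sense of these two theorems, but we do not claim that they are necessary for an individual field. For max-stable fields there is a necessary and sufficient condition. It involves neither mixing coefficients nor the threshold sequence.

\begin{theorem}[CLT for max-stable fields]\label{maxstable}
Let $X$ be a stationary max-stable field with standard Fr\'echet margins, and fix any admissible sequence $(m_n)$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\sum_{h\in\Z^d}\chi(h)<\infty$.
\item The CLT \eqref{clt} holds for all $A$, $B$ and $\cH$.
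\item For $A=(1,\infty)$ and $B=(2,\infty)$, we have $\wh\rho_{AA,m}(h)\to\chi(h)$ in probability for every $h$, and the sequence $\sqrt\kappa\,(\wh\rho_{AB,m}(0)-\rho_{AB,m}(0))$ is tight.
\end{enumerate}
\end{theorem}

The proof is given in Section~6.

\begin{remark}\label{bias}
(i) For max-stable fields, \eqref{onesite} below gives $\rho_{AB,m}(h)-\rho_{AB}(h)=O(1/M)$. Under (a), the centring in \eqref{clt} may therefore be replaced by the true extremogram whenever $n/m_n^3\to0$. This extends the CLT in \cite[Theorem~4.4]{BK} to general sets and to the whole range $n^{1/3}\ll m_n\ll n$, without (M1)--(M4).

(ii) For $A=B=(1,\infty)$ the bias can be removed exactly. Put
\[
\psi_n(x)=2+M\log\big(1-(1-e^{-1/M})(2-x)\big).
\]
Since $\P(X(0)\vee X(h)\le M)=e^{-(2-\chi(h))/M}$, we have $\psi_n(\rho_{AA,m}(h))=\chi(h)$. Moreover $\psi_n'\to1$ locally uniformly. Hence (a) implies $\sqrt\kappa\,(\psi_n(\wh\rho_{AA,m}(h))-\chi(h))_{h\in\cH}\std\cN(0,\Pi)$ for every admissible sequence. A bias correction for Brown--Resnick processes was given in \cite{BDKS}.
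\end{remark}

We illustrate Theorem~\ref{maxstable} with the two models considered in \cite{BK}.

\begin{example}[Max-moving average process]
Let $X(s)=\max_z\phi(z)Z(s-z)$, where the $Z(s)$ are i.i.d.\ standard Fr\'echet, $\phi\ge0$ and $\sum_z\phi(z)=1$. Then $\chi(h)=\sum_z\phi(z)\wedge\phi(z+h)$. If $\phi_{(1)}\ge\phi_{(2)}\ge\dots$ are the ordered weights, then $\sum_h\chi(h)=\sum_j(2j-1)\phi_{(j)}$. For geometric weights the CLT thus holds for every admissible sequence. For $\phi(z)\asymp(1+\|z\|)^{-b}$ with $b>d$, statement (b) holds if and only if $b>2d$.
\end{example}

\begin{example}[Brown--Resnick process]
Suppose that the increments of the underlying Gaussian field have variance $2\delta(h)$. Then $\chi(h)=2\P(\cN(0,1)>\sqrt{\delta(h)/2})$; see \cite{KSH}. So (b) holds if and only if
\[
\sum_{h\in\Z^d}(1+\delta(h))^{-1/2}e^{-\delta(h)/4}<\infty .
\]
This covers all power variograms. For $\delta(h)=c\log(1+\|h\|_2^2)$ it means $c>2d$.
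\end{example}

\section{Proof of Theorem~\ref{main}}

We first prove a law of large numbers (Lemma~\ref{lln}) and then the CLT for $S_n$ (Lemma~\ref{asn}). By \eqref{delta}, the latter gives the theorem. We use the inequality
\[
|\cov(V_1,V_2)|\le4\alpha\|V_1\|_\infty\|V_2\|_\infty
\]
for bounded real variables whose $\sigma$-fields have mixing coefficient $\alpha$ \cite[Theorem~17.2.1]{IL}. Complex variables are split into real and imaginary parts.

Write $r=r_n$, $U(s)=\one_{E_{p+1}(s)}$, $\pi_n=\E U(0)\sim\mu(A)/M$ and $\bar U(s)=U(s)+\pi_n$. Then $\E[\bar U(0)\bar U(h)]=\pi_n\rho_{AA,m}(h)+3\pi_n^2$. Since $r^d/M\to0$, condition (C1) gives
\begin{equation}\label{eta}
\eta(K):=\limsup_{n\to\infty}M\sum_{K<\|h\|\le r}\E[\bar U(0)\bar U(h)]\to0,\qquad K\to\infty,
\end{equation}
and therefore also
\begin{equation}\label{near}
M\sum_{\|h\|\le r}\E[\bar U(0)\bar U(h)]=O(1).
\end{equation}
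By Fatou's lemma $\sum_{\|h\|>K}c_{ij}(h)\le\eta(K)$, so $\Sigma$ is finite.

\begin{lemma}\label{lln}
Fix $i,j,h$, and let $J(s)$ be the indicator of $E_i(s)\cap E_j(s+h)$. Under {\rm(C1)--(C3)}, $\kappa^{-1}\sum_{s\in\cS_n}J(s)\to c_{ij}(h)$ in $L^1$.
\end{lemma}

\begin{proof}
Fix an integer $L\ge2$ and put $l=\lfloor n/L\rfloor$. Split $\{1,\dots,Ll\}^d$ into $L^d$ cubes $Q$ of side $l$. The remaining sites of $\cS_n$ contribute $O(L/n)$ in $L^1$. Put
\[
U_Q=\frac M{l^d}\sum_{s\in Q}U(s),\qquad Z_Q=\frac M{l^d}\sum_{s\in Q}J(s)\le U_Q .
\]

We first show that $U_Q\to\mu(A)$ in $L^1$. Let $D=U_Q-\E U_Q$ and $\phi(x)=\max\{-1,\min\{x,1\}\}$. Then
\[
\E\min\{D^2,|D|\}=\E[D\phi(D)]=\frac M{l^d}\sum_{s\in Q}\cov\big(U(s),\phi(D)\big).
\]
Let $\Delta_s$ be the part of $U_Q$ coming from sites within distance $r$ of $s$. Replacing $\phi(D)$ by $\phi(D-\Delta_s)$ changes the covariance by at most $\E[\bar U(s)\Delta_s]$, which is $O(l^{-d})$ by \eqref{near}. After the replacement, the covariance is at most $4\alpha_{1,N}(r)$ in modulus. Hence
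\[
\E\min\{D^2,|D|\}\le CM/l^d+4M\alpha_{1,N}(r).
\]
This tends to $0$, because $M\alpha_{1,N}(r)$ is the term $h=0$ in (C2). Thus $D\to0$ in $L^1$.

Now let $b=\mu(A)+1$ and $Z_Q'=Z_Q\wedge b$. Then $\E(Z_Q-Z'_Q)\le\E(U_Q-b)^+\to0$. So both $\E Z_Q$ and $\E Z_Q'$ tend to $c=c_{ij}(h)$.

Let $Q$ and $R$ be distinct cubes that are not neighbours. For some $\delta=\delta(L)>0$ and all large $n$, the sets $Q\cup(Q+h)$ and $R\cup(R+h)$ are at distance at least $\delta n$. Each has at most $2l^d\le N$ points. As all variables are non-negative, we obtain the two bounds
\begin{align*}
\E[Z_Q'Z_R']&\le\E[Z_QZ_R]\le\E Z_Q\,\E Z_R+M^2\alpha_{2,2}(\delta n),\\
\E[Z_Q'Z_R']&\le\E[Z_QZ_R']\le\E Z_Q\,\E Z_R+4bM\alpha_{2,N}(\delta n).
\end{align*}
By (C3), $\limsup_n\cov(Z_Q',Z_R')\le0$. At most $3^dL^d$ ordered pairs of cubes are equal or neighbours. Therefore $\limsup_n\var(L^{-d}\sum_QZ_Q')\le(3/L)^db^2$, and
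\[
\limsup_{n\to\infty}\E\Big|\kappa^{-1}\sum_{s\in\cS_n}J(s)-c\Big|\le(3/L)^{d/2}b .
\]
Let $L\to\infty$.
\end{proof}

The next proof derives a differential equation for the characteristic function, as in Tikhomirov \cite{Tikh} and Bolthausen \cite{Bolt}. The site-by-site treatment of distant terms is in the spirit of Dedecker \cite{Ded}.

\begin{lemma}\label{asn}
Under {\rm(C1)--(C3)}, $S_n\std\cN(0,\Sigma)$.
\end{lemma}

\begin{proof}
Fix $z\in\R^{p+1}$ with $\sum_i|z_i|\le1$, and let $\sigma^2=z^\top\Sigma z$. For $s\in\Z^d$ put
\[
I(s)=\sum_{i=1}^{p+1}z_i\one\{s\in\cS_n(h_i)\}\big(\one_{E_i(s)}-\P(E_i(s))\big).
\]
This variable is a centred function of $Y(s)$, vanishes outside $\cS_n$, and satisfies $|I(s)|\le\min\{1,\bar U(s)\}$. Write
\[
S=z^\top S_n=\kappa^{-1/2}\sum_sI(s),\qquad S^K_s=\kappa^{-1/2}\sum_{\|t-s\|\le K}I(t).
\]
For fixed $K$ and $n$ so large that $r>K$, we have $\E[Se^{\im\lambda S}]=B_1+B_2+B_3$, where
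\begin{align*}
B_1&=\kappa^{-1/2}\sum_s\E\big[I(s)\big(e^{\im\lambda S}-e^{\im\lambda(S-S_s^K)}\big)\big],\\
B_2&=\kappa^{-1/2}\sum_s\E\big[I(s)\big(e^{\im\lambda(S-S_s^K)}-e^{\im\lambda(S-S_s^r)}\big)\big],\\
B_3&=\kappa^{-1/2}\sum_s\E\big[I(s)e^{\im\lambda(S-S_s^r)}\big].
\end{align*}
The estimates below are uniform for $\lambda$ in a bounded interval.

Consider $B_1$. We have $|S_s^K|\le C_K\kappa^{-1/2}$ and $\sum_s\E|I(s)|\le C\kappa$. Taylor expansion thus gives
\[
B_1=\im\lambda\,\E[V_Ke^{\im\lambda S}]+O(\kappa^{-1/2}),\qquad V_K=\kappa^{-1}\sum_s\sum_{\|h\|\le K}I(s)I(s+h).
\]
Removing the centring terms from $V_K$ costs $O(N\pi_n^2/\kappa)=O(1/M)$ in $L^1$. Replacing the resulting ranges of summation by $s\in\cS_n$ costs $O(n^{d-1}\pi_n/\kappa)=O(1/n)$. By Lemma~\ref{lln}, $V_K$ converges in $L^1$ to
\[
\sigma_K^2=\sum_{\|h\|\le K}\sum_{i,j}z_iz_jc_{ij}(h),
\]
and $\sigma_K^2\to\sigma^2$ as $K\to\infty$.

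For $B_2$ we use $|e^{\im x}-e^{\im y}|\le|x-y|$ and \eqref{eta}. This gives $\limsup_n|B_2|\le|\lambda|\eta(K)$.

For $B_3$ let $q=\sqrt{n/m_n}$, so that $q^d=\sqrt\kappa$. Starting from $S-S^r_s$, delete the terms with $r<\|t-s\|\le q$ one at a time, in order of increasing distance from $s$. Deleting the term at $t$ changes the exponential by a variable of modulus at most $|\lambda|\kappa^{-1/2}$. That variable depends only on at most $N$ vectors $Y(t')$ with $\|t'-s\|\ge\|t-s\|$. The exponential that remains at the end depends only on sites at distance greater than $r\vee q$. Since $I(s)$ is centred, the covariance inequality yields
\[
|B_3|\le CM\Big(|\lambda|\sum_{r<\|h\|\le q}\alpha_{1,N}(\|h\|)+q^d\alpha_{1,N}(r\vee q)\Big).
\]
By monotonicity of $\alpha_{1,N}$, the right side is at most a constant times the expression in (C2). Hence $B_3\to0$.

Let $n\to\infty$ and then $K\to\infty$. For $\varphi_n(\lambda)=\E e^{\im\lambda S}$ we obtain $\varphi_n'(\lambda)+\sigma^2\lambda\varphi_n(\lambda)\to0$ locally uniformly. Multiplying by $e^{\sigma^2\lambda^2/2}$ and integrating from $0$ gives $\varphi_n(\lambda)\to e^{-\sigma^2\lambda^2/2}$. The Cram\'er--Wold device completes the proof.
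\end{proof}

\section{Proof of Theorem~\ref{maxstable}}

Let $\Phi$ be a Poisson process with intensity $\Lambda_n=\Lambda/M$, and let $\xi=\sup_{f\in\Phi}f$. Then $\xi$ has the law of $X/a_m$. Put
\[
T_x(f)=\#\{s\in\cS_n:f(s)>x\},\qquad\text{so that}\quad\int T_x\,d\Lambda_n=\kappa/x .
\]
The implication (b)$\Rightarrow$(c) is immediate.

\subsection*{Proof that (a) implies (b)}

We may assume that $A,B\subset(\epsilon,\infty]$ for some $\epsilon>0$. Let
\[
g_i(f)=\#\{s\in\cS_n(h_i):f(s)\in A,\ f(s+h_i)\in B\},\qquad i\le p,
\]
and let $g_{p+1}(f)=\#\{s\in\cS_n:f(s)\in A\}$. Put $g=\sum_iz_ig_i$, where $\sum_i|z_i|\le1$. Then $|g|\le T_\epsilon$, and
\[
\int T_\epsilon^2\,d\Lambda_n\le\frac\kappa\epsilon\sum_h\chi(h).
\]
Lemma~\ref{linear} with $\pi=1/(\epsilon M)$ therefore gives
\[
z^\top S_n=\kappa^{-1/2}\Big(\sum_{f\in\Phi}g(f)-\int g\,d\Lambda_n\Big)+o_P(1).
\]
The main term has the log-characteristic function $\int(e^{\im\lambda g/\sqrt\kappa}-1-\im\lambda g/\sqrt\kappa)\,d\Lambda_n$. It suffices to check the convergence of its variance and the Lindeberg condition.

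The $\mu_{\mathcal I}$ are marginals of $\Lambda$, and $c_{ij}(h)\le\chi(h)/\epsilon$. By dominated convergence,
\[
\kappa^{-1}\int g_ig_j\,d\Lambda_n=N^{-1}\sum_{s\in\cS_n(h_i)}\sum_{t\in\cS_n(h_j)}c_{ij}(t-s)\to\Sigma_{ij}<\infty.
\]
Let $T^*(f)=\#\{s\in\Z^d:f(s)>\epsilon\}$. Shift invariance gives, for $\delta>0$,
\[
\kappa^{-1}\int g^2\one\{|g|>\delta\sqrt\kappa\}\,d\Lambda_n\le\int_{\{f(0)>\epsilon\}}T^*\one\{T^*>\delta\sqrt\kappa\}\,d\Lambda .
\]
This tends to $0$, because $\int_{\{f(0)>\epsilon\}}T^*d\Lambda=\epsilon^{-1}\sum_h\chi(h)<\infty$. Hence $S_n\std\cN(0,\Sigma)$, and \eqref{delta} gives (b).\qed

\subsection*{Proof that (c) implies (a)}

We condition on the absence of very large clusters. Homogeneity of $\Lambda$ then shows that a large second moment of the remaining cluster sizes would make the ratio either too variable or too biased. Put
\[
\rho_n=\rho_{AB,m}(0)=\frac1{1+e^{-1/(2M)}}\in(\tfrac12,1),\qquad w=T_2-\rho_nT_1 .
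\]
Then $\rho_n\to1/2$ and $|w|\le T_1$. The tightness in (c) implies
\begin{equation}\label{tight}
\P(T_1(\xi)=0)\to0,\qquad w(\xi)=O_P(\kappa^{-1/2})\,T_1(\xi).
\end{equation}
These relations, and the consistency in (c), remain true after conditioning on events whose probabilities are bounded away from $0$.

Since $\P(T_1(\xi)=0)=\exp\{-\Lambda_n(T_1\ge1)\}$, for large $n$ there is a largest integer $\tau\ge1$ with $\Lambda_n(T_1\ge\tau)>1$. Define
\[
t=4\tau,\qquad V=\{T_1\le t\},\qquad b=\int_VT_1\,d\Lambda_n,\qquad v^2=\int_VT_1^2\,d\Lambda_n .
\]
Then $\Lambda_n(V^c)\le1$, $b\le\kappa$ and $b\le v^2$.

Let $\xi_V$ be the supremum of the atoms in $V$. Its law is that of $\xi$ given that $V^c$ contains no atom, an event of probability at least $e^{-1}$. So \eqref{tight} holds for $\xi_V$. In particular $b>0$ for large $n$. Since $\E T_1(\xi_V)\le b$, we get
\begin{equation}\label{wV}
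w(\xi_V)=O_P(b/\sqrt\kappa).
\end{equation}

\emph{Step 1: $t=O(v+b/\sqrt\kappa)$.}
Let $D=\{T_2<\tau\le T_1\}$. By homogeneity, $\Lambda_n(D)=\frac12\Lambda_n(T_1\ge\tau)>\frac12$. If $\Lambda_n(D\cap V)\ge\frac14$, then $v^2\ge\tau^2/4$, so $t\le8v$.

For the remaining $n$ we have $\Lambda_n(D\setminus V)>\frac14$. Condition on the event that $V^c$ contains exactly one atom $f$ and that $f\in D$. This event has probability at least $1/(4e)$. Under the conditioning, $\xi=\xi_V\vee f$, the field $\xi_V$ keeps its law and is independent of $f$, and $T_2(f)<T_1(f)/4$. Given $f$, the expected number of sites of $\cS_n$ at which both $f$ and $\xi_V$ exceed $1$ is at most $T_1(f)/M$. Hence
\[
w(\xi_V)-w(\xi)\ge\rho_n(1-o_P(1))T_1(f)-T_2(f)\ge\big(\tfrac14-o_P(1)\big)T_1(f).
\]
By \eqref{tight} and \eqref{wV}, the left side is $O_P(\kappa^{-1/2})(b+T_1(f))$. Thus $t<T_1(f)=O_P(b/\sqrt\kappa)$, which proves the claim.

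\emph{Step 2: two consequences of homogeneity.}
Let $V'=\{f:2f\in V\}\subset V$, and put
\[
u=\int_{V\setminus V'}T_1\,d\Lambda_n,\qquad\sigma^2=\int_Vw^2\,d\Lambda_n\le v^2 .
\]
Homogeneity gives $\int_VT_2^2\,d\Lambda_n=\frac12\int_{V'}T_1^2\,d\Lambda_n\ge\frac12(v^2-tu)$. Since $T_2=w+\rho_nT_1$, Minkowski's inequality yields
\begin{equation}\label{energy}
\tfrac12(v^2-tu)\le(\sigma+\rho_nv)^2 .
\end{equation}
Next let $x_s=\Lambda_n(V\cap\{f(s)>1\})$ and $y_s=\Lambda_n(V'\cap\{f(s)>1\})$. Then $y_s\le x_s\le1/M$ and $\Lambda_n(V\cap\{f(s)>2\})=y_s/2$. From $x_s\le1/M$ we get $\rho_n(1-e^{-x_s})\ge1-e^{-x_s/2}$. Therefore
\begin{equation}\label{drift}
\E w(\xi_V)=\sum_{s\in\cS_n}\big[1-e^{-y_s/2}-\rho_n(1-e^{-x_s})\big]\le\sum_{s\in\cS_n}\big(e^{-x_s/2}-e^{-y_s/2}\big)\le-\frac u4 .
\end{equation}

\emph{Step 3: $v=O(b/\sqrt\kappa)$.}
Suppose instead that $b/\sqrt\kappa=o(v)$ along a subsequence. Along it, $t=O(v)$ by Step~1, and $w(\xi_V)=o_P(v)$ by \eqref{wV}. Lemma~\ref{linear}, applied to the restriction of $\Lambda_n$ to $V$ with $\epsilon=1$ and $\pi=1/M$, gives
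\[
w(\xi_V)=\E w(\xi_V)+Z+o_P(v),\qquad Z=\sum_{f\in\Phi\cap V}w(f)-\int_Vw\,d\Lambda_n .
\]
Here $\E Z=0$, $\E Z^2=\sigma^2$ and $\E Z^4=3\sigma^4+\int_Vw^4\,d\Lambda_n\le3v^4+t^2v^2=O(v^4)$.

Thus $(\E w(\xi_V)+Z)/v\to0$ in probability, and $Z/v$ is bounded in $L^4$. It follows that the constants $\E w(\xi_V)/v$ are bounded and that the convergence holds in $L^2$. So $\sigma=o(v)$ and $\E w(\xi_V)=o(v)$. By \eqref{drift}, $u=o(v)$. Dividing \eqref{energy} by $v^2$ now gives $\frac12\le\frac14$ in the limit, a contradiction.

\emph{Step 4: summability.}
We have shown that $b\le v^2\le Cb^2/\kappa\le Cb$. In particular $b\ge\kappa/C\to\infty$. For $h\in\Z^d$ let
\[
g_h(f)=\#\{s\in\cS_n(h):f(s)>1,\ f(s+h)>1\}.
\]
Then $g_h\le g_0=T_1$ and $\sum_hg_h=T_1^2$. By Lemma~\ref{linear}, $g_h(\xi_V)$ differs from $\sum_{f\in\Phi\cap V}g_h(f)$ by $O(\kappa/M)=o(b)$ in $L^1$. The latter sum has variance at most $v^2=o(b^2)$. Hence
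\[
\frac{g_h(\xi_V)}{T_1(\xi_V)}=\frac1b\int_Vg_h\,d\Lambda_n+o_P(1).
\]
By the consistency in (c), $b^{-1}\int_Vg_h\,d\Lambda_n\to\chi(h)$. Fatou's lemma gives $\sum_h\chi(h)\le\liminf_nv^2/b\le C$.\qed

\section{Two counterexamples}

In this section $A=B=(1,\infty)$, $\cH=\{e\}$ and $\gamma=\|e\|$.

\subsection*{Proof of Theorem~\ref{range}(c)}

We construct a field in which the signs within extreme clusters follow a hidden regime. The regime cannot be detected from a single vector $Y(s)$.

\emph{Construction.}
Since $m_n^2/n$ is unbounded, we can choose $n_j\uparrow\infty$ such that $t_j=m_{n_j}^d$ and $L_j=jn_j$ satisfy
\begin{equation}\label{sparse}
t_{j+1}>t_j+jn_j^d,\qquad\sum_jL_j^d\,t_j^{-2}<\infty .
\end{equation}
Let the $W(s)$ be i.i.d.\ and symmetric, with $\P(|W(s)|>x)=1/x$ for $x\ge1$. Independently, let $V_j(s)$, $j\ge1$, $s\in\Z^d$, be i.i.d.\ uniform on $[-1,1]$. Let $\sigma_j(s)$ be the sign of the value of largest modulus that $V_j$ takes on $s+[-L_j,L_j]^d$. Then $\sigma_j$ is a stationary field of fair signs with dependence range at most $CL_j$.

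Say that $s$ has \emph{level} $j$ if $t_j<|W(s)|\le t_{j+1}$. Put $W'(s)=\sigma_j(s)W(s)$ in that case, and $W'(s)=W(s)$ if $|W(s)|\le t_1$. Let $X(s)$ be the entry of largest modulus among
\[
W(s),\qquad W(s-e),\qquad W'(s-4e).
\]
Define $X^+$ and $X^-$ in the same way, with $W'$ replaced by $W$ and $-W$, respectively.

\emph{Regular variation and (M3).}
In a fixed finite set, two values of $|W|$ exceed $\epsilon x$ with probability $O(x^{-2})$. A single large value $W(t)$ is copied to the sites $t$ and $t+e$, and to $t+4e$ with an independent fair sign. Hence $X$ is regularly varying with $a_n=3n^d$. Its limit measures are the averages of those of $X^+$ and $X^-$.

The field $|X|$ has finite dependence range. So the probabilities in (M3) are $O(M^{-2})$ for $\|h\|>10\gamma$, and (M3) follows from $r_n^d/M\to0$.

\emph{Mixing.}
The vector $Y(s)$ is a function of $W$ on the ball of radius $2\gamma$ about $s$ and of $W'$ on the ball of radius $\gamma$ about $s-4e$. These balls are disjoint and lie within distance $5\gamma$ of $s$. Given all the fields $\sigma_j$, the variable $W'(t)$ has the law of $W(t)$, by symmetry. So the conditional law of $Y(s)$, given all $\sigma_j$ and all $W(t)$ with $\|t-s\|>5\gamma$, is non-random. It is the same law as for $X^\pm$.

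This has two consequences. First, $\alpha_{1,\infty}(r)=0$ for $r>10\gamma$, which gives (M4i) and (M4iii). Second, $X$, $X^+$ and $X^-$ have the same pre-asymptotic extremogram at lag $e$.

Now let $\Gamma_1,\Gamma_2$ have sizes $k,\ell$ and distance at least $r>10\gamma$, and let $F_i\in\sigma(Y(s):s\in\Gamma_i)$. The $5\gamma$-neighbourhoods of $\Gamma_1$ and $\Gamma_2$ are disjoint, so $\P(F_1\mid W)$ and $\P(F_2\mid W)$ are independent. Given $W$, the events $F_1$ and $F_2$ are independent unless some level $j$ with $CL_j\ge r-10\gamma$ occurs in both neighbourhoods. Hence
\[
\alpha_{k,\ell}(r)\le Ck\ell\sum_{j:\,CL_j\ge r-10\gamma}t_j^{-2}.
\]
By \eqref{sparse}, this gives (M1) and (M4ii).

\emph{The limit.}
Take $n=n_j$ and consider the $5\gamma$-neighbourhood of $\cS_n$. With probability tending to $1$, we have $|W|\le t_{j+1}$ on this set, by \eqref{sparse}. With probability tending to $1$, the field $\sigma_j$ is also constant there, equal to $\sigma_j(0)$. Indeed, $L_j/n_j\to\infty$, so the intersection of the relevant cubes fills all but a vanishing fraction of their union.

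As $a_m=3t_j$, on these two events the empirical extremogram of $X$ equals that of $X^{\sigma_j(0)}$. The sign $\sigma_j(0)$ is fair and independent of $W$. The fields $X^\pm$ have finite dependence range, so Theorem~\ref{main} applies to them and gives variances $\Pi^\pm$. The limit along $(n_j)$ is therefore $\frac12\cN(0,\Pi^+)+\frac12\cN(0,\Pi^-)$.

It remains to compute $\Pi^\pm$. For both fields $\mu(A)=1/2$ and $\rho_{AA}(e)=1/3$. The two types of cluster, $W(t)>a_m$ and $W(t)<-a_m$, each have probability $1/(6M)$. If such a cluster contains $T$ exceedances and $g$ pairs of exceedances at lag $e$, it contributes $\frac16(g-T/3)^2$ to $G\Sigma G^\top$. For $X^+$ the values of $(g,T)$ are $(1,3)$ and $(0,0)$. For $X^-$ they are $(1,2)$ and $(0,1)$. So $\Pi^+=0$ and $\Pi^-=4\cdot\frac16\cdot\frac29=\frac4{27}$.\qed

\subsection*{Proof of Theorem~\ref{rate}(c)}

We add rare and widely spread clusters to a max-stable field. They do not change the limit measures, but they do change the variance.

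\emph{Construction.}
Let $X^0(s)=\frac13\max\{Z(s),Z'(s),Z'(s-e)\}$, where all $Z(s),Z'(s)$ are i.i.d.\ standard Fr\'echet. Let $\Lambda^0$ be its exponent measure. For this field $\mu(A)=1$ and $\rho_{AA}(e)=1/3$.

Choose $n_j\uparrow\infty$, with $n_1$ large, such that $u_j=m_{n_j}$ satisfies $u_{j+1}\ge2^jn_j^2$. Define
\begin{gather*}
l_j=\big\lfloor\min\{u_j/2,\sqrt{n_j/u_j}\}\big\rfloor,\qquad K_j=l_j^d,\qquad b_j=\lfloor u_j/l_j\rfloor\ge2,\\
Q_j=b_j\{1,\dots,l_j\}^d,\qquad\lambda_j=u_j^{-d}K_j^{-2}.
\end{gather*}
The set $Q_j$ has $K_j$ points and diameter at most $Cu_j$. Moreover $K_j\to\infty$, $b_jl_j\ge u_j/2$, and
\begin{equation}\label{cover}
\lambda_jK_j=u_j^{-d}K_j^{-1}\asymp u_j^{-a(\beta)} .
\end{equation}
Let $X$ be the supremum of a Poisson process with intensity
\[
\Lambda=\Lambda^0+\sum_j\lambda_j\sum_{z\in\Z^d}\delta_{f_{j,z}},\qquad f_{j,z}=2u_j^d\,\one_{z+Q_j}.
\]
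We call the atoms $f_{j,z}$ \emph{$j$-clusters}. The probability that a cluster exceeds $x$ at a given site is at most $\sum_{j:\,2u_j^d>x}u_j^{-d}K_j^{-1}=o(1/x)$. So $X$ is stationary and regularly varying, with $a_n=n^d$ and the same limit measures as $X^0$. In particular, $X$ and $X^0$ have the same $\Sigma$ and $\Pi$.

\emph{Mixing and (C1).}
Given two sets of sites, the atoms whose supports meet only the first are independent of those whose supports meet only the second. The mixing coefficient of the two restrictions of $X$ is therefore at most three times the $\Lambda$-mass of the atoms that meet both; compare \cite{DE}. By \eqref{cover} and the geometric growth of $u_j$, for large $r$,
\[
\alpha_{k,\infty}(r)\le Ck\sum_{j:\,Cu_j\ge r}\lambda_jK_j\le Ck\,r^{-a(\beta)} .
\]

Next, $\rho_{AA,m}(h)\le CM\Lambda(f(0)>M,f(h)>M)+C/M$. The measure $\Lambda^0$ contributes nothing to the first term when $\|h\|>\gamma$. Also $\sum_{\|h\|\le r}|Q_j\cap(Q_j+h)|\le CK_j(1+(r/b_j)^d)$. Hence
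\[
\sum_{\gamma<\|h\|\le r_n}\rho_{AA,m}(h)\le C\sum_{j:\,2u_j^d>M}\frac M{u_j^d}\Big(\frac1{K_j}+\frac{r_n^d}{u_j^d}\Big)+\frac{Cr_n^d}M .
\]
This tends to $0$ for every $r_n=o(m_n)$, which proves (C1).

\emph{Failure of the CLT.}
Take $n=n_j$, so that $M=u_j^d$, and let $T(f)=\#\{s\in\cS_n:f(s)>M\}$. The $i$-clusters with $i<j$ have $T=0$. Those with $i>j$ contribute at most $N^2\sum_{i>j}\lambda_iK_i=o(1)$ to $\int T^2d\Lambda$. The $j$-clusters contribute
\[
\lambda_j\sum_z|(z+Q_j)\cap\cS_n|^2\sim\lambda_jNK_j^2=\kappa,
\]
because $u_j=o(n_j)$. They contain no pair of sites at lag $e$. Lemma~\ref{linear}, applied to the atoms divided by $M$, now gives
\[
S_n=S_n^0+(0,Z_n)^\top+o_P(1).
\]
Here $S_n^0$ is the centred and normalised sum over the atoms belonging to $\Lambda^0$, and $S_n^0\std\cN(0,\Sigma)$ by Section~6. The variable $Z_n$ is the centred sum of $T/\sqrt\kappa$ over the $j$-clusters, and it is independent of $S_n^0$.

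The variance of $Z_n$ tends to $1$, and its jumps are at most $K_j/\sqrt\kappa\le1$. So its fourth moments are bounded. By \eqref{delta}, every weak limit point of the left side of \eqref{clt} along $(n_j)$ has variance $\Pi+1/9$. The CLT therefore fails.\qed

\appendix
\section{Linear approximation for Poisson maxima}

We use the Poincar\'e inequality for Poisson processes \cite[Theorem~18.7]{LP}. If $\Phi$ is a Poisson process with $\sigma$-finite intensity $\nu$ and $R(\Phi)$ is square integrable, then
\[
\var R(\Phi)\le\int\E\big[(R(\Phi+\delta_f)-R(\Phi))^2\big]\,\nu(df).
\]

\begin{lemma}\label{linear}
Let $\Phi$ be a Poisson process on $[0,\infty)^{\Z^d}$ with $\sigma$-finite intensity $\nu$, and let $\xi=\sup_{f\in\Phi}f$. Let $\epsilon>0$, and suppose that $\nu(f(s)>\epsilon)\le\pi<\infty$ for all $s$. For Borel sets $A,B\subset(\epsilon,\infty]$ and $h\in\Z^d$ put
\[
g(f)=\#\{s\in\cS_n(h):f(s)\in A,\ f(s+h)\in B\},\qquad T(f)=\#\{s\in\cS_n:f(s)>\epsilon\}.
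\]
Then $R=g(\xi)-\sum_{f\in\Phi}g(f)$ satisfies
\[
\E|R|\le4N\pi^2,\qquad\var R\le32\,\pi\int T^2\,d\nu .
\]
\end{lemma}

\begin{proof}
Write $\psi_s(f)=\one\{f(s)\in A,\ f(s+h)\in B\}$. Call $f$ \emph{high at $s$} if $f(s)\vee f(s+h)>\epsilon$. If $f$ is not high at $s$, then $\psi_s(f)=0$ and $\psi_s(f\vee f')=\psi_s(f')$ for every $f'$.

The number $H$ of atoms that are high at $s$ is Poisson with mean at most $2\pi$. The difference $\psi_s(\xi)-\sum_{f\in\Phi}\psi_s(f)$ vanishes if $H\le1$, and otherwise its modulus is at most $H$. Hence
\begin{equation}\label{onesite}
\E\Big|\psi_s(\xi)-\sum_{f\in\Phi}\psi_s(f)\Big|\le\E[H(H-1)]\le4\pi^2 .
\end{equation}
Summing over $s$ gives the first bound. The same comparison shows that $R$ is square integrable.

Adding an atom $f$ changes $R$ by $\sum_{s\in\cS_n(h)}(\psi_s(\xi\vee f)-\psi_s(\xi)-\psi_s(f))$. Each term has modulus at most $2$, and it vanishes unless both $f$ and $\xi$ are high at $s$. The function $f$ is high at no more than $2T(f)$ sites of $\cS_n(h)$, and $\xi$ is high at a given site with probability at most $2\pi$. By the Cauchy--Schwarz inequality, the mean square of the change is at most $4(2T(f))^2\cdot2\pi$. The Poincar\'e inequality gives the second bound.
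\end{proof}

\end{document}
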